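\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\left\langle #1\right\rangle}
\newcommand{\fin}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\fin}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE QUENCHED LARGE DEVIATIONS PRINCIPLE
IN A GAUSSIAN SHEAR FLOW.}
\vspace{5mm}\\
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\bf Abstract.}
{\small We give a short proof of the theorem of Asselah and Castell on the
quenched large deviations of a diffusion in a Gaussian shear flow. The
environment enters only through the almost sure growth of the maximum of a real
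stationary Gaussian process. The lower bound comes from Cram\'er's change of
measure, applied to a fixed number of independent cycles of the Brownian path.
It produces the rate function directly as a Legendre transform. We assume only
that the field is continuous and that its covariance vanishes at infinity.}
\vspace{3mm}

{\small Large deviations. Random scenery. Regeneration.}

\section{Introduction.}

Let $W$ be a planar Brownian motion, and let $v$ be an independent centered
stationary Gaussian field on $\R$, with covariance $K$. The diffusion with the
shear flow drift $V(x_1,x_2)=(0,v(x_1))$ has coordinates
\[
X_{1,T}=W_{1,T}\,,\qquad X_{2,T}=W_{2,T}+\int_0^T v(W_{1,s})\,ds\,.
\]

Avellaneda and Majda \cite{AM} analyzed the scaling limits of this model of
turbulent transport. Its annealed large deviations are due to Castell and
Pradeilles \cite{CP}, and its moderate deviations to Castell \cite{Ca}. Our
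subject is the quenched result of Asselah and Castell \cite{AC}. Write $B=W_1$.
For almost every $v$, the variables
\[
Y_T\triangleq\frac{1}{T\sqrt{\log T}}\int_0^T v(B_s)\,ds
\]
obey a large deviations principle at speed $T$. The rate function $\JJ$ is the
Legendre transform of an explicit function $\Lambda$.

The main difficulty is the lower bound, for which the G\"artner--Ellis theorem
would require $\Lambda$ to be differentiable. In \cite{AC}, the field is first
approximated by one with finite range. The path is then sent to $n$ regions
where the field has prescribed profiles, and its occupation measure in each
region is controlled by the Donsker--Varadhan theorem. An optimization over a
countable family of profiles gives a sequence of rate functions, whose limit is
identified with $\JJ$ by convex duality. Finally the approximation is removed.
We know of no other proof. The same method of $n$ scenarios is used in
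\cite{AC2} for bounded sceneries.

We keep from \cite{AC} the picture of $n$ round trips from the origin, with
travel time $T/\log T$. However, we do not prescribe where these trips go. We end
each of them exactly at the origin, so that they are independent and identically
distributed, and we tilt their common law so that its mean is close to the
desired value $y$. The tilted variables are still independent and bounded. Their
average therefore has variance $O(1/n)$, whether or not $\Lambda$ is
differentiable. The only estimate required is a lower bound on the Laplace
transform of one trip, and it follows from Jensen's inequality. Profiles,
occupation measures, intermediate rate functions and the finite range
approximation are no longer needed.

For the upper bound we estimate a principal eigenvalue, as in \cite{AC}. The
localization lemma of G\"artner and K\"onig \cite{GK} is replaced by the identity
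(\ref{ims}), a continuous form of the IMS formula \cite[Theorem 3.2]{CFKS}. The
large deviations of $v$ in a function space are replaced by the growth of the
maxima of the real processes $z\mapsto\int v(z+x)f^2(x)\,dx$. Thus a single lemma
on the environment serves both bounds.

The tools are classical. Regeneration is an established route to lower bounds
for additive functionals of Markov chains, see Ney and Nummelin \cite{NN} and de
Acosta and Ney \cite{dAN}. Here the functional varies with $T$, and we use a fixed
number of cycles whose length is of order $T$. The tilting is that of Cram\'er's
theorem \cite[Section 2.2]{DZ}. Slepian's inequality was used in place of a
finite range decomposition by Chen \cite{Ch}, for the parabolic Anderson model.
The Jensen bound on the semigroup is also standard, see \cite[Chapter 4]{Chbook}.

Section \ref{notations} contains the lemma on the environment and the statement
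of the theorem. Sections \ref{upper} and \ref{lower} prove the upper and the
lower bound. Note that our cycles rely on $B$ being one-dimensional, as it is in
the theorem. We do not revisit the separate study of $\JJ$ near the origin made
in \cite[Proposition 3]{AC}.

\section{Notations and results.}\label{notations}

The law of $v$ is $\nu$, and $\bra{\cdot}$ is the corresponding expectation, so
that $K(x)=\bra{v(0)v(x)}$. We write $P_x$ and $E_x$ for the Brownian motion $B$
started at $x$. We set $I_r=\,]-r,r[$, $(f,g)=\int fg\,dx$ and
$f_z=f(\cdot-z)$. Our test functions are
\[
\FF\triangleq\{f\in\CC_c^\infty(\R):\nor{f}_2=1\}\,,\qquad
\FF_r\triangleq\{f\in\FF:\ \mathrm{supp}\,f\subset I_r,\ \nor{f'}_2\le r\}\,.
\]
Thus $\FF$ is the union of the $\FF_r$ over the integers $r\geq 1$. Finally, let
\[
M\triangleq\sqrt{2K(0)}+1\,,\qquad
\sigma(f)\triangleq\sqrt{2(K\star f^2,f^2)}=\sqrt{2\bra{(v,f^2)^2}}\,.
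\]
By Minkowski's inequality in $L^2(\nu)$,
\begin{equation}\label{sigma}
\sigma(f)\le\sqrt{2K(0)}\,\nor{f}_2^2\,,\qquad
|\sigma(f)-\sigma(g)|\le M\nor{f^2-g^2}_1\,.
\end{equation}

\subsection{The Gaussian field.}

Our only hypothesis is the following:
\begin{equation}\label{hyp}
v\mbox{ has continuous paths, and }K(x)\to0\mbox{ as }|x|\to\infty\,.
\end{equation}
In \cite{AC}, $v$ has a spectral density $h$ with
$\int(1+|\lambda|^\gamma)h(\lambda)\,d\lambda<\infty$ for some $\gamma>0$. This
implies (\ref{hyp}): Kolmogorov's criterion gives a continuous version, and the
Riemann--Lebesgue lemma gives the decay of $K$.

The first lemma is classical \cite{Pi,Ma}. We include its proof, which uses two
inequalities \cite[Theorems 2.1.1 and 2.2.1]{AT}.
\begin{itemize}
\item (Borell--TIS.) If $\xi$ is a continuous centered Gaussian process with
variance $1$, then $c\triangleq\bra{\max_{[0,1]}\xi}$ is finite, and
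$\nu[\max_{[0,1]}\xi>c+u]\le e^{-u^2/2}$ for $u>0$.
\item (Slepian.) If two centered Gaussian vectors have the same variances, and
the covariances of the first are at most those of the second, then the maximum
of the first is stochastically at least that of the second.
\end{itemize}

\begin{lemma}\label{max}
Let $\xi$ be a continuous centered stationary Gaussian process on $\R$, whose
covariance vanishes at infinity. Then, almost surely,
\[
\lim_{L\to\infty}\frac{1}{\sqrt{\log L}}\max_{|z|\le L}\xi(z)
=\sqrt{2\bra{\xi(0)^2}}\,.
\]
\end{lemma}

\begin{proof}
We may assume that the variance is $1$. Let $\xi^*_L$ be the maximum above, and
let $0<\delta<1/2$. For integer $L\geq 2$, a union bound gives
\[
\nu\big[\xi_L^*>c+\sqrt{2(1+\delta)\log L}\,\big]\le2L^{-\delta}\,.
\]
Next, choose $\ell$ such that the covariance is at most $\delta$ on
$[\ell,\infty[$. Compare the variables $\xi(k\ell)$, $1\le k\le L/\ell$, with
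$\sqrt\delta\,\eta_0+\sqrt{1-\delta}\,\eta_k$, where the $\eta_k$ are independent
standard normal variables. Slepian's inequality bounds
$\nu[\xi_L^*\le(1-2\delta)\sqrt{2\log L}\,]$ by
\[
\mathbb{P}\big[\eta_0\le-\sqrt{2\delta\log L}\,\big]
+\mathbb{P}\big[\eta_1\le\sqrt{2(1-\delta)\log L}\,\big]^{\lfloor L/\ell\rfloor}
\le L^{-\delta}+e^{-L^{\delta+o(1)}}\,.
\]
Both bounds are summable along $L=2^j$. We conclude by the Borel--Cantelli lemma
and the monotonicity of $\xi^*_L$ in $L$.
\end{proof}

The next lemma contains everything we shall use about the environment.

\begin{lemma}\label{env}
Under (\ref{hyp}), the following hold for $\nu$-almost every $v$, as
$L\to\infty$.
\begin{enumerate}
\item[(i)] $\max_{|x|\le L}|v(x)|/\sqrt{\log L}\to\sqrt{2K(0)}$.
\item[(ii)] For every integer $r$ and both signs,
\[
N_L^\pm(f)\triangleq\frac{1}{\sqrt{\log L}}\max_{|z|\le L}(\pm v,f_z^2)
\longrightarrow\sigma(f)\,,\quad\mbox{uniformly in }f\in\FF_r\,.
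\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{max} applied to $\pm v$ gives (i). For a fixed $f\in\FF$, it also
applies to $z\mapsto(\pm v,f_z^2)$. Indeed, this process has covariance
$\iint K(z+x-x')f^2(x)f^2(x')\,dx\,dx'$, which vanishes at infinity and equals
$\sigma(f)^2/2$ at $z=0$. Hence $N_L^\pm(f)\to\sigma(f)$ almost surely.

The functions in $\FF_r$ vanish off $I_r$ and satisfy
$|f(x)-f(x')|\le r|x-x'|^{1/2}$. By the Arzel\`a--Ascoli theorem, for each integer
$k$ the set $\FF_r$ has a finite $1/k$-net for the pseudo-distance
$\nor{f^2-g^2}_1$. Almost surely, (i) holds and the convergence takes place at
all the points of these countably many nets. By (i), for large $L$,
\[
|N_L^\pm(f)-N_L^\pm(g)|\le M\nor{f^2-g^2}_1\quad\mbox{for all }f,g\in\FF_r\,.
\]
Together with (\ref{sigma}), this gives
$\limsup_L\sup_{\FF_r}|N_L^\pm-\sigma|\le2M/k$ for every $k$.
\end{proof}

\subsection{The large deviations principle.}

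For real $\alpha$ and $y$, define
\begin{align*}
\Lambda(\alpha)&\triangleq\sup\Big\{|\alpha|\,\sigma(f)-\tfrac12\nor{f'}_2^2:\
f\in H^1(\R),\ \nor{f}_2=1\Big\}\,,\\
\JJ(y)&\triangleq\sup\{\alpha y-\Lambda(\alpha):\ \alpha\in\R\}\,.
\end{align*}
By (\ref{sigma}) and the density of $\CC_c^\infty(\R)$ in $H^1(\R)$, the first
supremum may be taken over $\FF$. The following statements are Theorem 1 and
Corollary 2 of \cite{AC}, under the weaker hypothesis (\ref{hyp}).

\begin{theo}\label{main}
Under (\ref{hyp}), for $\nu$-almost every $v$, all Borel sets $F\subset\R$
satisfy
\begin{align}
\limsup_{T\to\infty}\frac1T\log P_0[Y_T\in F]&\le-\inf_{y\in\bar F}\JJ(y)\,,
\label{ub}\\
\liminf_{T\to\infty}\frac1T\log P_0[Y_T\in F]&\ge-\inf_{y\in F^\circ}\JJ(y)\,.
\label{lb}
\end{align}
The function $\JJ$ is convex, even and lower semicontinuous, and it vanishes at
$0$. It is finite when $|y|<\sqrt{2K(0)}$ and infinite when $|y|>\sqrt{2K(0)}$.
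It is nondecreasing on $\R^+$, and strictly increasing on the part of $\R^+$
where it is finite.
\end{theo}

\begin{cor}\label{corX}
Theorem \ref{main} remains true with $X_{2,T}/(T\sqrt{\log T})$ in place of
$Y_T$.
\end{cor}

\subsection{Truncation and semigroups.}

From now on, we fix a continuous $v$ with properties (i) and (ii) of Lemma
\ref{env}. No further null set will be removed. Let
\[
D_T\triangleq I_{T\log T}\,,\qquad
v_T\triangleq\frac{v\,\mathbf{1}_{D_T}}{\sqrt{\log T}}\,,\qquad
Z_T\triangleq\frac1T\int_0^Tv_T(B_s)\,ds\,.
\]
By (i), $|v_T|\le M$ for large $T$, and we only consider such $T$. Let $\tau_D$ be
the exit time of $B$ from $D$, and let $\tau=\tau_{D_T}$. Then
\begin{equation}\label{exit}
Y_T=Z_T\ \mbox{ on }\{\tau>T\}\,,\qquad
P_0[\tau\le T]\le2e^{-T(\log T)^2/2}\,.
\end{equation}

Given $\alpha\in\R$, and $D=D_T$ or $D=\R$, put
\begin{align*}
Q(f)&\triangleq\alpha(v_T,f^2)-\tfrac12\nor{f'}_2^2\,,\\
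S^D_ug(x)&\triangleq
E_x\Big[e^{\alpha\int_0^uv_T(B_s)\,ds}\,g(B_u);\ \tau_D>u\Big]\,.
\end{align*}
The Feynman--Kac formula for bounded measurable potentials
\cite[Chapter 1]{Sz} says that $S_u^D=e^{uH}$ on $L^2(D)$, where $H$ is the
self-adjoint operator with quadratic form $Q$ on $H^1_0(D)$. By the spectral
theorem,
\begin{equation}\label{fkup}
\nor{S_u^D}_{L^2\to L^2}\le e^{u\lambda}\quad
\mbox{if }Q(f)\le\lambda\nor{f}_2^2\mbox{ for all }f\in\CC_c^\infty(D)\,.
\end{equation}
By Jensen's inequality for the spectral measure of $f$,
\begin{equation}\label{fklow}
(f,S_u^{\R}f)\ge e^{uQ(f)}\quad\mbox{for all }f\in\FF\,.
\end{equation}

\section{Proof of the upper bound.}\label{upper}

\subsection{Properties of $\JJ$.}

As in \cite{AC}, we use the dilations $\sqrt\lambda f(\lambda\,\cdot)$ of a fixed
$f\in\FF$. Letting $\lambda\to0$ shows that $\inf_\FF\nor{f'}_2=0$. Letting
$\lambda\to\infty$ shows, by the continuity of $K$, that
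$\sup_\FF\sigma=\sqrt{2K(0)}$. In particular,
\[
0\le\Lambda(\alpha)\le|\alpha|\sqrt{2K(0)}\,.
\]
Hence $\JJ\ge0=\JJ(0)$, and $\JJ(y)=\infty$ for $|y|>\sqrt{2K(0)}$. If
$|y|<\sqrt{2K(0)}$, some $f\in\FF$ has $\sigma(f)\ge|y|$, and then
$\JJ(y)\le\frac12\nor{f'}_2^2<\infty$. As the Legendre transform of an even
function, $\JJ$ is even, convex and lower semicontinuous. It is therefore
nondecreasing on $\R^+$.

For strict monotonicity, which is not used later, convexity shows that it
suffices to prove $\JJ(y)>0$ for $y>0$. Any $f\in\FF$ has
$\nor{f}_\infty^2\le\nor{f'}_2$, so for all $R>0$,
\[
\tfrac12\sigma(f)^2\le2RK(0)\nor{f'}_2+\sup_{|x|\ge R}|K(x)|\,.
\]
Thus, for small $\alpha>0$, each $f\in\FF$ satisfies $\sigma(f)\le y/2$ or
$\frac12\nor{f'}_2^2\ge\alpha M$. This gives $\Lambda(\alpha)\le\alpha y/2$, and so
$\JJ(y)\ge\alpha y/2>0$.

\subsection{Upper bound for $Y_T$.}

\noindent{\bf Step 1. The principal eigenvalue.}

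\begin{lemma}\label{eigen}
Let $\alpha\in\R$ and $\epsilon>0$. For all large $T$,
\[
Q(f)\le(\Lambda(\alpha)+2\epsilon)\nor{f}_2^2\quad
\mbox{for all }f\in\CC_c^\infty(D_T)\,.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in\FF$ with $\frac12\nor{\chi'}_2^2\le\epsilon$. Then choose an
integer $r$ with $\mathrm{supp}\,\chi\subset I_r$ and $r^2\ge2|\alpha|M$.

First let $g\in\FF$ be supported in $D_T\cap(z+I_r)$ for some $z$. Necessarily
$|z|\le L\triangleq T\log T+r$. If $\nor{g'}_2>r$, then
$Q(g)\le|\alpha|M-r^2/2\le0\le\Lambda(\alpha)$. Otherwise $g_{-z}\in\FF_r$. Since
$\log L\sim\log T$, Lemma \ref{env}(ii), with $\pm$ the sign of $\alpha$, gives
\[
\alpha(v_T,g^2)\le|\alpha|\sqrt{\frac{\log L}{\log T}}\;N_L^\pm(g_{-z})
\le|\alpha|\,\sigma(g)+\epsilon
\]
for $T$ above a threshold independent of $g$ and $z$. In both cases,
$Q(g)\le\Lambda(\alpha)+\epsilon$.

Now let $f\in\CC_c^\infty(D_T)$. By homogeneity, we have just shown that
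\[
Q(f\chi_z)\le(\Lambda(\alpha)+\epsilon)\nor{f\chi_z}_2^2\quad
\mbox{for all }z\in\R\,.
\]
Integrate this in $z$. Since $\int\chi^2=1$, the right side gives
$(\Lambda(\alpha)+\epsilon)\nor{f}_2^2$. On the left side, expand
$(f'\chi_z+f\chi_z')^2$. The cross term disappears because $\int\chi\chi'=0$, so
that
\begin{equation}\label{ims}
\int Q(f\chi_z)\,dz=Q(f)-\tfrac12\nor{\chi'}_2^2\nor{f}_2^2\,.
\end{equation}
The lemma follows from the choice of $\chi$.
\end{proof}

\noindent{\bf Step 2. Conclusion.}
Apply the Markov property at time $1$, and bound the density of $B_1$ by $1$.
With (\ref{fkup}) and Lemma \ref{eigen}, we get for large $T$
\[
E_0\big[e^{\alpha TY_T};\tau>T\big]
\le e^{|\alpha|M}\big(\mathbf 1_{D_T},S^{D_T}_{T-1}\mathbf 1_{D_T}\big)
\le e^{|\alpha|M}\,|D_T|\,e^{(T-1)(\Lambda(\alpha)+2\epsilon)}\,,
\]
where $|D_T|=2T\log T$. For $\alpha,y\ge0$, Markov's inequality gives
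\[
P_0[|Y_T|\ge y]\le P_0[\tau\le T]
+e^{-\alpha Ty}E_0\big[e^{\alpha TY_T}+e^{-\alpha TY_T};\tau>T\big]\,.
\]
Using (\ref{exit}) and the evenness of $\Lambda$, and letting $\epsilon\to0$, we
obtain
\[
\limsup_{T\to\infty}\frac1T\log P_0[|Y_T|\ge y]
\le-\sup_{\alpha\ge0}\{\alpha y-\Lambda(\alpha)\}=-\JJ(y)\,.
\]
For a nonempty set $F$, take $y=\inf_{x\in F}|x|$. Then $Y_T\in F$ implies
$|Y_T|\ge y$, and one of $\pm y$ lies in $\bar F$. This proves (\ref{ub}). \fin

\section{Proof of the lower bound.}\label{lower}

Fix $y$ with $\JJ(y)<\infty$, and $\epsilon>0$. We shall prove that
\begin{equation}\label{local}
\liminf_{T\to\infty}\frac1T\log P_0[|Z_T-y|\le3\epsilon]\ge-\JJ(y)\,.
\end{equation}
By (\ref{exit}), the same bound then holds for $Y_T$. Taking $y\in F^\circ$ and
$\epsilon$ small gives (\ref{lb}).

\subsection{Cutting the path into cycles.}

Fix an integer $n\ge2M^2/\epsilon^2$, and set $t\triangleq T/n$ and
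$\Delta\triangleq T/\log T$. Then $\Delta/t\to0$, and we take $T$ large enough
that $2\Delta<t$. Define
\[
\zeta\triangleq\frac1t\int_\Delta^{t-\Delta}v_T(B_s)\,ds\,,\qquad
\rho\triangleq\inf\{s\ge t-\Delta:\ B_s=0\}\,,
\]
and
\[
\mu_T(dx)\triangleq P_0[\zeta\in dx;\ \rho\le t]\,.
\]
The measure $\mu_T$ is carried by $[-M,M]$, and its mass lies in $]0,1]$.

The stopping time $\rho$ is almost surely finite, $B_\rho=0$, and $\zeta$ is
determined by the path up to time $\rho$. We restart the path at time $\rho$ and
repeat the construction. By the strong Markov property, this yields independent
copies $(\zeta_k,\rho_k)$, $1\le k\le n$, of $(\zeta,\rho)$.

Suppose that all the durations $\rho_k$ are at most $t$. Then the $n$ intervals of
integration which define the $\zeta_k$ are disjoint, lie in $[0,T]$, and have
total length $T-2n\Delta$. Hence, for large $T$,
\[
\Big|Z_T-\frac1n\sum_{k=1}^n\zeta_k\Big|\le\frac{2nM}{\log T}\le\epsilon\,.
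\]
Writing $\bar x=(x_1+\dots+x_n)/n$, we conclude that
\begin{equation}\label{cycles}
P_0[|Z_T-y|\le3\epsilon]\ge\mu_T^{\otimes n}[\,|\bar x-y|\le2\epsilon\,]\,.
\end{equation}

\subsection{The Laplace transform of one cycle.}

Let $\Lambda_T(\alpha)\triangleq\frac1t\log\int e^{t\alpha x}\,\mu_T(dx)$.

\begin{lemma}\label{laplace}
For every $\alpha\in\R$,
$\liminf_{T\to\infty}\Lambda_T(\alpha)\ge\Lambda(\alpha)$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $B_\Delta$ under $P_0$, and let $q(x)$ be the
$P_x$-probability that $B$ hits $0$ by time $\Delta$. The Markov property at times
$\Delta$ and $t-\Delta$ gives
\[
e^{t\Lambda_T(\alpha)}=(p,S^\R_{t-2\Delta}\,q)\,.
\]
Note that $q(x)\ge P_0[B_\Delta\ge|x|]$. Thus, on $I_{2\Delta}$, both $p$ and $q$
are at least $p(2\Delta+1)$, which exceeds $e^{-3\Delta}$ for large $T$.

Fix $f\in\FF$. Let $z=z(T)\in[-\Delta,\Delta]$ attain the maximum in
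$N^\pm_\Delta(f)$, where $\pm$ is the sign of $\alpha$. For large $T$, the function
$f_z$ is supported in $I_{2\Delta}\subset D_T$. Since $\log\Delta\sim\log T$, Lemma
\ref{env}(ii) yields
\[
Q(f_z)\longrightarrow|\alpha|\,\sigma(f)-\tfrac12\nor{f'}_2^2\,.
\]
Moreover $p,q\ge c_T|f_z|$, where $c_T=e^{-3\Delta}/\nor{f}_\infty$. The semigroup
preserves positivity, so (\ref{fklow}) gives
\[
e^{t\Lambda_T(\alpha)}\ge c_T^2\,(f_z,S^\R_{t-2\Delta}f_z)
\ge c_T^2\,e^{(t-2\Delta)Q(f_z)}\,.
\]
As $\Delta/t\to0$, we get
$\liminf_T\Lambda_T(\alpha)\ge|\alpha|\sigma(f)-\frac12\nor{f'}_2^2$. Now take the
supremum over $f\in\FF$.
\end{proof}

\subsection{Tilting the cycles.}

The function $\Lambda_T$ is smooth, and $\Lambda_T'(\alpha)$ is the mean of the
probability measure
\[
\mu_{T,\alpha}(dx)\triangleq e^{t(\alpha x-\Lambda_T(\alpha))}\mu_T(dx)\,.
\]
In particular $|\Lambda_T'|\le M$. By Lemma \ref{laplace} and the definition of
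$\JJ$, we have $\liminf_T(\Lambda_T(\alpha)-\alpha y)\ge-\JJ(y)$ for each $\alpha$.
The Lipschitz bound makes this uniform on compact sets. With
$A\triangleq(\JJ(y)+1)/\epsilon$, we thus have
\begin{equation}\label{unif}
\liminf_{T\to\infty}\ \min_{|\alpha|\le A}\,\{\Lambda_T(\alpha)-\alpha y\}
\ge-\JJ(y)\,.
\end{equation}

We choose the tilt $a=a(T)$ as a minimizer on $[-A,A]$ of
\[
G_T(\alpha)\triangleq\Lambda_T(\alpha)-\alpha y+\epsilon|\alpha|\,.
\]
We have $G_T(0)\le0$, while $\liminf_TG_T(\pm A)\ge1$ by (\ref{unif}). So $|a|<A$
for large $T$. Let $m=\Lambda_T'(a)$. The first order conditions at $a$ read
\[
m=y-\epsilon\ \mbox{ if }a>0\,,\qquad
m=y+\epsilon\ \mbox{ if }a<0\,,\qquad
|m-y|\le\epsilon\ \mbox{ if }a=0\,.
\]
In each of the three cases,
\begin{equation}\label{sign}
|\bar x-m|\le\epsilon\quad\Longrightarrow\quad
|\bar x-y|\le2\epsilon\ \mbox{ and }\ a\bar x\le ay\,.
\end{equation}

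Under $\mu_{T,a}^{\otimes n}$, the coordinates are independent, have mean $m$, and
are bounded by $M$. By Chebyshev's inequality and the choice of $n$,
\[
\mu_{T,a}^{\otimes n}[\,|\bar x-m|\le\epsilon\,]
\ge1-\frac{M^2}{n\epsilon^2}\ge\frac12\,.
\]
We now undo the tilt. Since $nt=T$, (\ref{sign}) gives
\[
\mu_T^{\otimes n}[\,|\bar x-y|\le2\epsilon\,]
\ge\int_{|\bar x-m|\le\epsilon}e^{T(\Lambda_T(a)-a\bar x)}\,d\mu_{T,a}^{\otimes n}
\ge\frac12\,e^{T(\Lambda_T(a)-ay)}\,.
\]
Together with (\ref{cycles}) and (\ref{unif}), this proves (\ref{local}). The
argument applies whenever $\JJ(y)<\infty$, so the points $\pm\sqrt{2K(0)}$ need no
separate treatment. The proof of Theorem \ref{main} is complete. \fin

\subsection{From $Y_T$ to $X_{2,T}$.}

The difference between $X_{2,T}/(T\sqrt{\log T})$ and $Y_T$ is
$W_{2,T}/(T\sqrt{\log T})$. For any $\delta>0$, its modulus exceeds $\delta$ with
probability at most $2e^{-\delta^2T\log T/2}$. The two families are therefore
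exponentially equivalent at speed $T$. A large deviations principle whose rate
function has compact level sets passes to any exponentially equivalent family
\cite[Theorem 4.2.13]{DZ}. The level sets of $\JJ$ are closed and bounded, and
Corollary \ref{corX} follows. \fin

\end{document}
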